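# Flag kernels on homogeneous groups: inverse-closedness and sharp endpoint bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagel, Ricci, Stein and Wainger proved that convolution operators with flag kernels on a homogeneous group form an algebra and are bounded on $L^p$ for $1<p<\infty$. We strengthen both statements, on every homogeneous group and for every flag of homogeneous ideals. First, the flag seminorms of a product of $m$ flag operators that are $L^2$ contractions grow at most polynomially in $m$. Consequently the algebra is inverse-closed, with polynomial norm control, and has a $C^\infty$ functional calculus. Second, for a flag of length $n$, the operators satisfy a global weak $L(\log L)^{n-1}$ inequality and have $L^p$ norm $O((pp')^n)$. These two bounds are sharp for every group and every flag.

## 1. Setting and results

Let $G$ be a homogeneous group, identified with its Lie algebra $\mathfrak g$ by the exponential map. Let $\delta_t$ be its automorphic dilations. Fix a chain of dilation-invariant ideals
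$$\mathfrak g=\mathfrak g_1\supsetneq\dots\supsetneq\mathfrak g_n\supsetneq\mathfrak g_{n+1}=0,$$
with corresponding normal subgroups $G_k$. Write $\mathfrak g_k=V_k\oplus\mathfrak g_{k+1}$ with $V_k$ dilation-invariant.

Choose a basis $e_1,\dots,e_N$ with $\delta_te_j=t^{d_j}e_j$ and $e_j\in V_{\kappa(j)}$. We call $\kappa(j)$ the *level* of $j$. Order the basis by level, and within each level by the weight $d_j$. After replacing $t$ by a power, we may assume $d_j\ge1$. For a multi-index $\alpha$, $t\in(0,\infty)^n$ and $\xi\in\mathfrak g^*$, put
$$d(\alpha)=\sum_j\alpha_jd_j,\qquad t^{\langle\alpha\rangle}=\prod_jt_{\kappa(j)}^{\alpha_jd_j},\qquad \rho_k(\xi)=\max_{\kappa(j)\ge k}|\xi_j|^{1/d_j},\qquad \rho=(\rho_1,\dots,\rho_n).$$

A tempered distribution $K$ is a *flag kernel* if its Euclidean Fourier transform is a bounded function, smooth where $\rho_n>0$, and
$$[K]_\nu:=\max_{|\alpha|\le\nu}\ \sup_{\rho_n(\xi)>0}\rho(\xi)^{\langle\alpha\rangle}|\partial^\alpha\widehat K(\xi)|<\infty\quad\text{for all }\nu .$$
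By [NRS, Theorem 2.3.9], this is equivalent to the usual definition by size and cancellation conditions. Let $\mathcal F$ be the Fréchet space of *flag operators* $T=\operatorname{Op}(K):f\mapsto f*K$, with $[T]_\nu=[K]_\nu$. An unadorned $\|T\|$ is the operator norm on $L^2(G)$.

This setting contains all the flags of [NRSW], whose class is invariant under the passage to exponential coordinates [NRSW, §6.5]. It also contains the flags formed from the factors of a direct product.

### Previously known results

*Composition and boundedness.* Nagel, Ricci, Stein and Wainger [NRSW, Theorems A and B] proved that flag operators form an algebra and are bounded on $L^p$, $1<p<\infty$. Głowacki [G1, G2] obtained overlapping results independently. Weighted bounds are in [W].

*Inversion.* For $n=1$, inverse-closedness is due to Christ and Geller for homogeneous kernels ([CG], see also [CGGP]), and to Głowacki for general Calderón–Zygmund kernels [G3]. For $n\ge2$ and nonabelian $G$, the best results I know cover two cases:

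- Kępa [K] treats the Heisenberg group, where $G_2$ is the centre.
- Stokolosa [St1, St2] treats direct products of graded groups with the flag given by the factors, and also proves tame estimates. There the multi-parameter dilations are automorphisms.

In general the $G_k$ are not central and the multi-parameter dilations are not automorphisms.

*Behaviour near $p=1$.* Flag Hardy space estimates are proved in [HLS, CCLLO, HLW]. Cowling, Lee, Li and Pipher [CLLP] proved a global weak $L\log L$ bound for product singular integrals on a product of two stratified groups. For Euclidean multi-parameter multipliers, see Bakas and Parissis [BP]. Han, Li, Wick and Wu [HLWW] found the sharp $L^p$ growth, for $p\ge2$, of Euclidean flag area functions. Their §1.1 also points to a weak $L\log L$ estimate for two-step flags.

### New results

All constants may depend on $G$ and the flag.

**Theorem 1 (long products).** For every $\nu$ there are $\nu'$ and $C$ with the following property. If $m\ge1$ and $T_1,\dots,T_m\in\mathcal F$ satisfy $\|T_i\|\le1$, then $T_1\cdots T_m\in\mathcal F$ and
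$$[T_1\cdots T_m]_\nu\le C\,m^C\big(1+\max_i[T_i]_{\nu'}\big)^C .$$

The case $m=2$ is Theorem A of [NRSW]. The point is that the growth is polynomial and that $\nu'$ is independent of $m$. Polynomial growth cannot be avoided, as powers of the multiplier $|\xi|^{i}$ on $\mathbb R$ show.

**Theorem 2 (inversion and functional calculus).** Let $T\in\mathcal F$.

(a) If $T$ is invertible on $L^p(G)$ for one $p\in(1,\infty)$, then $T^{-1}\in\mathcal F$. In particular, the spectrum of $T$ on $L^p$ does not depend on $p$. For each $\nu$ there are $\nu'$ and $C$, independent of $T$, such that
$$[T^{-1}]_\nu\le C\big(1+[T]_{\nu'}+\|T^{-1}\|\big)^C .$$

(b) We have $F(T)\in\mathcal F$ if $F$ is holomorphic near the spectrum of $T$. The same holds if $T$ is normal and $F\in C^\infty(\mathbb R^2)$.

(c) If $T$ has closed range in $L^2$, then its Moore–Penrose inverse and the orthogonal projections onto its kernel and range belong to $\mathcal F$.

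**Theorem 3 (sharp endpoint).** Let $\Phi(t)=t\log^{n-1}(e+t)$.

(a) There are $\nu$ and $C$ such that, whenever $T\in\mathcal F$ and $[T]_\nu\le1$,
$$|\{|Tf|>\lambda\}|\le C\int_G\Phi(|f|/\lambda)\qquad(f\in L^2,\ \lambda>0),$$
$$\|T\|_{L^p\to L^p}\le C(pp')^n\qquad(1<p<\infty).$$

(b) For every $G$ and every flag there is $T\in\mathcal F$ with $\|T\|_{L^p\to L^p}\ge c(pp')^n$ for all $1<p<\infty$. For this $T$ there is $f\in C_c^\infty$ with
$$|\{|Tf|>\lambda\}|\ge c\lambda^{-1}\log^{n-1}(1/\lambda)\quad\text{for small }\lambda .$$
Thus $\Phi$ cannot be replaced by an increasing function that vanishes at $0$ and is $o(\Phi)$ at infinity.

To my knowledge all three theorems are new in this generality. For Theorem 3, I claim no novelty when $G$ is abelian, when $n=1$, or in the two-step Heisenberg and direct product cases.

The proof of Theorem 1 rests on two facts. Euclidean frequency localization implies full cancellation along every subgroup $G_k$ (Lemma 4). Also, commutators with left-invariant vector fields have a triangular form (Lemma 8), so a vector field passing through an arbitrarily long product alters at most $N$ factors.

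Several other ideas are borrowed. Weak cancellation and lifting from the subgroups $G_k$ come from [NRSW]. Inversion by estimating powers is in the spirit of [CGGP, St2]. The functional calculus argument is Dixmier's [D]. The level-set argument in Lemma 15 follows Chang and Fefferman [CF].

## 2. Atoms and molecules

### 2.1 Scales and vector fields

The Campbell–Hausdorff formula gives
$$(xy)_l=x_l+y_l+R_l(x,y).\tag{1}$$
Here $R_l$ is homogeneous of degree $d_l$, and each of its monomials contains both an $x$ and a $y$ variable. Since $\mathfrak g_{\kappa(l)+1}$ is an ideal, $R_l$ involves only coordinates of level at most $\kappa(l)$. These coordinates have weight less than $d_l$, and hence index less than $l$.

Let $X_j$ and $Y_j$ be the left- and right-invariant fields equal to $\partial_j$ at $0$. Then
$$X_j(f*g)=f*X_jg,\qquad (X_jf)*g=f*Y_jg.\tag{2}$$
If $Z,Z'$ are any two of the frames $\partial,X,Y$, then
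$$Z_jf=\sum_{l\ge j}\pi_{jl}Z'_lf=\sum_{l\ge j}Z'_l(\pi_{jl}f),\qquad \pi_{jj}=1.\tag{3}$$
For $l>j$, the polynomial $\pi_{jl}$ vanishes unless $d_l>d_j$. It is homogeneous of degree $d_l-d_j$ and involves only levels at most $\kappa(l)$. Indeed, (1) gives this when $Z'=\partial$, and triangular matrices of this form constitute a group. The second equality in (3) holds because $Z'_l\pi_{jl}=0$ by homogeneity.

The set of *scales* is
$$\mathcal R=\{r\in(2^{\mathbb Z})^n:r_1\le\dots\le r_n\}.$$
Put $\Delta(r,s)=\max_k\max(r_k/s_k,\,s_k/r_k)$. Then
$$\Delta(r,s)\le\Delta(r,u)\Delta(u,s),\qquad \sum_s\Delta(r,s)^{-1}\le C.$$

Given $r$, write $w_j=r_{\kappa(j)}$, $D_re_j=w_j^{d_j}e_j$ and $J_r=\det D_r$. The *seminorms at scale $r$* of $a\in\mathcal S$ are
$$|a|_{r,\nu}=\max_{|\alpha|,|\beta|\le\nu}\big\|x^\alpha\partial^\beta(J_r\,a\circ D_r)\big\|_\infty .$$
We say that $b$ is *controlled by* $a$ if each seminorm of $b$ is at most a constant times some seminorm of $a$. The constant and the order must be independent of $a$ and of the scales. We use the same term for the seminorms $[\,\cdot\,]_\nu$.

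Set $\tilde x_j=w_j^{-d_j}x_j$ and $\tilde Z_j=w_j^{d_j}Z_j$. Because $r$ is increasing, we have the following fact.

> **(N)** The polynomials $w_l^{d_j-d_l}\pi_{jl}$ and $w_l^{-d_l}R_l$, written in the variables $\tilde x,\tilde y$, have coefficients bounded uniformly in $r$.

In particular $\tilde x_ja$, $\tilde\partial_ja$, $\tilde X_ja$ and $\tilde Y_ja$ are controlled by $a$ at scale $r$.

### 2.2 Atoms

An *atom at scale $r$* is a Schwartz function whose Fourier transform is supported in
$$\Gamma_r=\{\xi:\tfrac12\le r_k\rho_k(\xi)\le4\text{ for all }k\}.$$
The space $\mathcal A_r$ of these atoms is stable under differentiation, multiplication by polynomials, and $a\mapsto a^*$, where $a^*(x)=\overline{a(-x)}$. A family $a_r\in\mathcal A_r$ is *bounded* if $\sup_r|a_r|_{r,\nu}<\infty$ for every $\nu$.

Choose a real smooth $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
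$$h_k^t(\xi)=\prod_{\kappa(j)\ge k}\theta(t|\xi_j|^{1/d_j}).$$
The functions $\prod_k(h_k^{t_k}-h_k^{2t_k})$, $t\in(2^{\mathbb Z})^n$, sum to $1$ on $\{\rho_n>0\}$. Where one of them is nonzero, $\frac12<t_k\rho_k<2$ for all $k$. Since $\rho_1\ge\dots\ge\rho_n$, it follows that $r_k:=\max_{i\le k}t_i$ equals $t_k$ or $2t_k$.

Grouping the terms according to $r$ gives a bounded family $\chi_r\in\mathcal A_r$ with $\widehat\chi_r$ real and $\sum_r\widehat\chi_r=1$ on $\{\rho_n>0\}$. Put $P_r=\operatorname{Op}(\chi_r)$, a self-adjoint operator. For a flag kernel $K$, define $\widehat{K_r}=\widehat K\widehat\chi_r$. Then $K_r\in\mathcal A_r$ is controlled by $K$, and $K=\sum_rK_r$ in $\mathcal S'$.

**Lemma 4 (full cancellation).** Let $1\le k\le n$ and $Z\in\{\partial,X,Y\}$. Every $a\in\mathcal A_r$ can be written
$$a=\sum_{\kappa(l)\ge k}r_k^{d_l}Z_la_l$$
with $a_l\in\mathcal A_r$ controlled by $a$.

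*Proof.* All indices in this proof have level at least $k$.

For $Z=\partial$, put $\eta_l=r_k^{d_l}\xi_l$ and $\widehat{a_l}=-i\eta_l\widehat a/\sum_j\eta_j^2$. The denominator is bounded below on $\Gamma_r$, and $r_k\le w_l$. Hence $a_l$ is controlled by $a$.

Now let $Z=X$ or $Y$. Put $\varepsilon_l=r_k/w_l\le1$, which is nonincreasing in $l$. We prove by induction on the integer $h\ge1$ that every $a\in\mathcal A_r$ has a representation
$$a=\sum_l\varepsilon_l^{\min(h,d_l)}\tilde Z_la_l\tag{4}$$
with controlled atoms $a_l$. For $h\ge\max_l d_l$, this is the lemma.

By (3),
$$r_k^{d_j}\partial_jb=\sum_{l\ge j}\varepsilon_l^{d_j}\tilde Z_l\big(w_l^{d_j-d_l}\pi_{jl}b\big).\tag{5}$$
Together with (N), $d_j\ge1$ and the Euclidean case, this proves (4) for $h=1$.

Assume (4) for $h$ and apply it twice. Then $a$ is a sum of terms
$$\varepsilon_j^{\min(h,d_j)}\varepsilon_l^{\min(h,d_l)}\tilde Z_j\tilde Z_lb$$
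with $b$ a controlled atom. If $j\le l$, the coefficient is at most $\varepsilon_j^{\min(h+1,d_j)}$, so the term has the required form.

If $j>l$, interchange the two fields. The interchanged term is covered by the previous case. The commutator is
$$[\tilde Z_j,\tilde Z_l]=\sum_{i>j,\ d_i=d_j+d_l}c_{jl}^i\,(\varepsilon_i/\varepsilon_j)^{d_j}(\varepsilon_i/\varepsilon_l)^{d_l}\,\tilde Z_i .$$
Both ratios are at most $1$. The total coefficient of $\tilde Z_ib$ is therefore bounded by a constant times
$$\varepsilon_i^{\min(h,d_j)+\min(h,d_l)}\le\varepsilon_i^{\min(h+1,d_i)} .$$
This proves (4) for $h+1$. ∎

**Lemma 5.** For every $M$ there is $\nu$ such that, for $a\in\mathcal A_r$ and $b\in\mathcal A_s$,
$$\|a*b\|_1+J_r^{1/2}\|a*b\|_2\lesssim_M\Delta(r,s)^{-M}|a|_{r,\nu}|b|_{s,\nu}.$$

*Proof.* Suppose $\Delta(r,s)=s_k/r_k$. Lemma 4 with $Z=X$ and (2) give
$$a*b=\sum_{\kappa(l)\ge k}(r_k/s_{\kappa(l)})^{d_l}\,a_l*\big(s_{\kappa(l)}^{d_l}Y_lb\big).$$
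The coefficients are at most $\Delta(r,s)^{-1}$, and the new factors are controlled atoms. Iterate and use Young's inequality. If $\Delta(r,s)=r_k/s_k$, apply Lemma 4 with $Z=Y$ to $b$ instead. ∎

### 2.3 Molecules

We call $(u_r)_{r\in\mathcal R}$ a *family of molecules* if, for each $k$,
$$u_r=\sum_{\kappa(l)\ge k}\frac{r_k}{w_l}\,\tilde\partial_lu_{r,k,l},\qquad \sup_{r,k,l}|u_{r,k,l}|_{r,\nu}<\infty\ \text{ for all }\nu .\tag{6}$$
The suprema in (6) serve as the seminorms of the family. By Lemma 4, a bounded family of atoms is a family of molecules. The next lemma is a version of [NRSW, Theorem 6.8].

**Lemma 6.** The sum of a family of molecules converges unconditionally in $\mathcal S'$ to a flag kernel controlled by the family.

*Proof.* Put $\zeta=D_r\xi$ and $\tau_i=r_i\rho_i(\xi)$. Then
$$\rho^{\langle\alpha\rangle}\partial_\xi^\alpha=\tau^{\langle\alpha\rangle}\partial_\zeta^\alpha,\qquad |\zeta_l|\le\tau_{\kappa(l)}^{d_l},\qquad \max_i\tau_i\le1+|\zeta| .$$
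The Fourier transform of the $l$-th term in (6) is $(r_k/w_l)\zeta_lv(\zeta)$, with $v$ in a bounded subset of $\mathcal S$. We have
$$\partial^\alpha(\zeta_lv)=\zeta_l\partial^\alpha v+\alpha_l\partial^{\alpha-e_l}v.$$
If $\alpha_l\ne0$, then $\tau^{\langle\alpha\rangle}$ contains the factor $\tau_{\kappa(l)}^{d_l}$. So in all cases
$$\tau^{\langle\alpha\rangle}|\partial^\alpha(\zeta_lv)|\lesssim\tau_{\kappa(l)}(1+\max_i\tau_i)^{-2}.$$
Also $(r_k/w_l)\tau_{\kappa(l)}=r_k\rho_{\kappa(l)}\le\tau_k$. Since $k$ is arbitrary,
$$\rho^{\langle\alpha\rangle}|\partial^\alpha\widehat{u_r}|\lesssim\frac{\min_k\tau_k}{(1+\max_k\tau_k)^2}\le\prod_k\frac{\tau_k^{1/n}}{(1+\tau_k)^{2/n}} .$$
The sum of the right side over dyadic $r$ is bounded uniformly in $\xi$, and it converges locally uniformly on $\{\rho_n>0\}$. ∎

**Corollary 7.** If $(a_r)$ is a bounded family of atoms, then $\sum_r\operatorname{Op}(a_r)$ converges strongly on $L^2$ to the flag operator $\operatorname{Op}(\sum_ra_r)$. In particular $\sum_rP_r=I$ strongly. There is $\nu_0$ such that $\|T\|\lesssim[T]_{\nu_0}$ for all $T\in\mathcal F$. Moreover $T^*\in\mathcal F$ and $[T^*]_\nu=[T]_\nu$.

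*Proof.* Use Lemmas 5 and 6 and the Cotlar–Stein lemma. The kernel of $T^*$ has Fourier transform $\overline{\widehat K}$. ∎

## 3. Proof of Theorem 1

Let $A=T_1\cdots T_m$ be as in the theorem. We write $x\preceq y$ if
$$x\le Cm^C(1+\max_i[T_i]_{\nu'})^C\,y,$$
where $C$ and $\nu'$ depend only on the orders of decay and differentiation under discussion. In particular, they do not depend on $m$ or on the scales.

### 3.1 Moving vector fields through the product

Let $\mathcal D$ be the space of $L^2$ functions all of whose iterated left-invariant derivatives are in $L^2$. For $t>0$, put $X_j^t=t^{d_j}X_j$ for $j\le N$, and put $X_{N+1}^t=I$.

**Lemma 8.** Every $T\in\mathcal F$ preserves $\mathcal D$. On $\mathcal D$ we have, for $j\le N$,
$$X_j^tT=TX_j^t+\sum_{l=j+1}^{N+1}T_{jl}^tX_l^t,\tag{7}$$
where $T_{jl}^t\in\mathcal F$ is controlled by $T$, uniformly in $t$.

*Proof.* Let $T=\operatorname{Op}(K)$ and $f\in\mathcal D$. By (2) and (3),
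$$X_j^t(f*K_s)=(X_j^tf)*K_s+\sum_{l>j}t^{d_j}f*Y_l(\pi_{jl}K_s).$$
Fix $l$ with $\pi_{jl}\neq0$, and put $\sigma=s_{\kappa(l)}$ and $b_s=\sigma^{d_j-d_l}\pi_{jl}K_s$. By (N), $b_s\in\mathcal A_s$ is controlled by $K$. The $l$-th term has the two expressions
$$(\sigma/t)^{d_l-d_j}\,(X_l^tf)*b_s=(t/\sigma)^{d_j}\,f*(\sigma^{d_l}Y_lb_s).$$
If $\sigma\le t$, use the first and assign it to $T_{jl}^t$. If $\sigma>t$, use the second and assign it to $T_{j,N+1}^t$. In either case the scalar coefficient is at most $1$.

Summing over $s$, using Lemma 6 and Corollary 7, gives (7). Iterating (7) shows that $T\mathcal D\subset\mathcal D$. ∎

**Lemma 9.** For every $M$, $\ \|P_sAP_r\|\preceq\Delta(r,s)^{-M}$.

*Proof.* We may take $M$ to be an integer. Taking adjoints if necessary, assume $\Delta(r,s)=r_k/s_k$ for some $k$. Put $t=r_k$. By a *word* we mean a product of fields $X_l^t$ with $\kappa(l)\ge k$.

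Apply Lemma 4 with $Z=Y$ to $\chi_s$, $M$ times, and use (2). This gives
$$\|P_sg\|_2\lesssim(s_k/t)^M\max_W\|Wg\|_2\qquad(g\in\mathcal D),\tag{8}$$
where $W$ runs over the words of length $M$.

Now move one field $X_j^t$ from the left of $T_1\cdots T_m$ to the right, using (7). At each factor, either nothing changes, or the factor is modified and the index of the field strictly increases. The process stops at the index $N+1$. Thus each resulting term has at most $N$ modified factors, and there are at most $(1+Nm)^N$ terms.

Repeating this for each letter of $W$ expresses $WA$ as a sum of at most $(1+Nm)^{NM}$ terms $A'W'$. Here $W'$ is a word of length at most $M$, and $A'$ is obtained from $A$ by at most $NM$ modifications. The unmodified factors have norm at most $1$. The modified ones are bounded by Lemma 8 and Corollary 7. Hence
$$\|WAg\|_2\preceq\max_{W'}\|W'g\|_2 .$$
For $g=P_rf$ we have $W'g=f*W'\chi_r$. Moreover $\|W'\chi_r\|_1\lesssim1$, since $t\le r_{\kappa(l)}$ for every letter of $W'$. Combining this with (8), applied to $AP_rf$, proves the lemma. ∎

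### 3.2 Moving polynomials through the product

For $f\in L^2$ put
$$\mathcal N_{r,M}(f)=\sup_s\Delta(r,s)^M\|P_sf\|_2 .$$
Then $\|f\|_2\lesssim\mathcal N_{r,1}(f)$. Let $\mathcal B$ be the space of $f\in L^2$ for which these norms are finite for all $M$. This space does not depend on $r$. For $T=\operatorname{Op}(K)\in\mathcal F$ and $f\in\mathcal B$, define
$$T^{(\gamma)}f=\sum_{u\in\mathcal R}f*(x^\gamma K_u),$$
so that $T^{(0)}=T$.

**Lemma 10.** This series converges absolutely in $L^2$. For all $M$ and $\gamma$ there are $M'$ and $\nu'$ such that
$$\mathcal N_{r,M}(Af)\preceq\mathcal N_{r,M'}(f),\qquad \mathcal N_{r,M}(T^{(\gamma)}f)\lesssim r^{\langle\gamma\rangle}[T]_{\nu'}\,\mathcal N_{r,M'}(f).$$

*Proof.* Suppose operators $B_u$ satisfy $\|B_u\|\le1$ and $\|B_uP_v\|\le\Delta(u,v)^{-2M-2}$. Then
$$\|B_uP_vf\|_2\lesssim\min\big(\Delta(r,v)^{-2M-2},\Delta(v,u)^{-2M-2}\big)\,\mathcal N_{r,2M+2}(f).$$
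The minimum is at most $\Delta(r,u)^{-M}\Delta(r,v)^{-1}$. Summing over $v$ gives
$$\|B_uf\|_2\lesssim\Delta(r,u)^{-M}\mathcal N_{r,2M+2}(f).\tag{9}$$
By Lemma 9, we may apply (9) to a suitable multiple of $P_uA$. This gives the first estimate.

Next write $x^\gamma K_u=u^{\langle\gamma\rangle}a_u$, where $a_u\in\mathcal A_u$ is controlled by $K$. By Lemma 5, (9) applies to a multiple of $\operatorname{Op}(a_u)$. Lemma 5 also bounds $\|a_u*\chi_s\|_1$. So for every $M_1$ there are $M',\nu'$ with
$$\|P_s(f*a_u)\|_2\lesssim[T]_{\nu'}\,\mathcal N_{r,M'}(f)\,\min\big(\Delta(r,u)^{-M_1},\Delta(u,s)^{-M_1}\big).$$
Take $M_1=2(M+d(\gamma)+1)$. The minimum is then at most $\Delta(r,s)^{-M}\Delta(r,u)^{-d(\gamma)-1}$. Since $u^{\langle\gamma\rangle}\le r^{\langle\gamma\rangle}\Delta(r,u)^{d(\gamma)}$, summation over $u$ proves the remaining assertions. ∎

**Lemma 11.** If $a\in\mathcal A_r$, then $Aa\in\mathcal S$. For each $\nu$ there is $\nu''$ with $|Aa|_{r,\nu}\preceq|a|_{r,\nu''}$.

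*Proof.* By (1),
$$(yz)^\alpha=y^\alpha+\sum_{\gamma\ne0}c^\alpha_{\beta\gamma}\,y^\beta z^\gamma .$$
In each term, $d(\beta)+d(\gamma)=d(\alpha)$ and $r^{\langle\beta\rangle}r^{\langle\gamma\rangle}\le r^{\langle\alpha\rangle}$ for all $r\in\mathcal R$.

Suppose $x^\beta f\in\mathcal B$ for every $\beta$. Insert the last identity in the integral defining $x^\alpha(f*K_u)$ and sum over $u$. By Lemma 10,
$$x^\alpha Tf=T(x^\alpha f)+\sum_{\gamma\ne0}c^\alpha_{\beta\gamma}\,T^{(\gamma)}(x^\beta f).\tag{10}$$
In particular $Tf$ satisfies the same hypothesis as $f$. An atom $a\in\mathcal A_r$ satisfies it too, because Lemma 5 gives
$$\mathcal N_{r,M}(x^\beta a)\lesssim r^{\langle\beta\rangle}J_r^{-1/2}|a|_{r,\nu''}.\tag{11}$$

Use (10) to move $x^\alpha$ through $T_1\cdots T_m$. Each modification of a factor lowers the degree of the monomial by at least $1$. Hence $x^\alpha Aa$ is a linear combination, with bounded coefficients, of $O_\alpha(m^{d(\alpha)})$ terms
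$$A_0\,T_{i_1}^{(\gamma_1)}A_1\cdots T_{i_h}^{(\gamma_h)}A_h\,(x^\beta a),\qquad h\le d(\alpha),\quad r^{\langle\gamma_1+\dots+\gamma_h+\beta\rangle}\le r^{\langle\alpha\rangle}.$$
Each $A_i$ is the identity or a product of at most $m$ of the original contractions. Applying Lemma 10 at most $2d(\alpha)+1$ times, and then (11), we obtain
$$\|\tilde x^\alpha Aa\|_2\preceq J_r^{-1/2}|a|_{r,\nu''}.$$

The operator $A$ commutes with left translations, so $Y_jAa=AY_ja$. The same bound therefore holds with any fixed product of the $\tilde Y_j$ inserted before $A$. By (3) and (N), it also holds for $\|\tilde x^\alpha\tilde\partial^\beta Aa\|_2$. The Sobolev embedding theorem, applied to $J_r(Aa)\circ D_r$ and its polynomial multiples, finishes the proof. ∎

### 3.3 Conclusion

Put $u_r=A\chi_r$ and fix $k$. Lemma 4 gives $\chi_r=\sum_{\kappa(j)\ge k}r_k^{d_j}Y_ja_j$ with bounded families of atoms $a_j$. As in (5),
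$$u_r=\sum_{\kappa(j)\ge k}r_k^{d_j}Y_jAa_j=\sum_{\kappa(j)\ge k}\ \sum_{l\ge j}(r_k/w_l)^{d_j}\,\tilde\partial_l\big(w_l^{d_j-d_l}\pi_{jl}Aa_j\big).$$
By (N) and Lemma 11, $(u_r)$ is a family of molecules, each of whose seminorms is $\preceq1$. By Lemma 6, $L=\sum_ru_r$ is a flag kernel with $[L]_\nu\preceq1$.

For $f\in\mathcal S$, left invariance gives $f*u_r=A(f*\chi_r)=AP_rf$. Summing over $r$ gives $f*L=Af$. This proves Theorem 1. ∎

## 4. Proof of Theorem 3

Put $|x|=\max_j|x_j|^{1/d_j}$. Let $q_k=\sum_{\kappa(j)\ge k}d_j$ be the homogeneous dimension of $G_k$, and let $q=q_1$. For a function $\psi$ on $G_k$, put $\psi_t=t^{-q_k}\psi\circ\delta_{1/t}$. We regard $\psi_t$ as a measure on $G$ carried by $G_k$.

Right convolution with such a measure acts separately on each coset $xG_k$. Strong and weak type bounds on $G_k$ therefore transfer to $G$ by Fubini's theorem.

### 4.1 Factorization of atoms

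**Lemma 12.** There are finite sets $\Psi_k\subset C_c^1(G_k)$ of functions with integral zero such that every $a\in\mathcal A_r$ can be written
$$a=\sum_{\psi\in\Psi_1\times\dots\times\Psi_n}\psi^1_{r_1}*\dots*\psi^n_{r_n}*b_\psi ,$$
with $b_\psi\in\mathcal A_r$ controlled by $a$.

*Proof.* On the line, the Dirac mass equals $(\theta(|u|)u_+^3/6)^{(4)}$ plus a test function. Take tensor products and use (3). This writes the Dirac mass on $G_k$ as a finite sum $\sum_WW\eta_W$. Here $\eta_W\in C_c^2(G_k)$, and each $W$ is a possibly empty product of fields $X_l$ with $\kappa(l)\ge k$.

Dilate this identity by $r_k$ and convolve on the right with $a$. The identity $(X_l\eta)*a=\eta*Y_la$ remains valid for compactly supported distributions $\eta$ on $G_k$ when $\kappa(l)\ge k$. We get
$$a=\sum_W(\eta_W)_{r_k}*a_W,$$
where $a_W$ is obtained from $a$ by applying fields $r_k^{d_l}Y_l$ with $\kappa(l)\ge k$. Thus $a_W$ is a controlled atom.

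Apply Lemma 4 with $Z=Y$ to $a_W$ and move the new field to the left factor:
$$a=\sum_{W}\sum_{\kappa(l)\ge k}(X_l\eta_W)_{r_k}*a_{W,l}.$$
Let $\Psi_k$ consist of the functions $X_l\eta_W$. Use this formula successively for $k=1,\dots,n$. ∎

Fix $\psi^k\in\Psi_k$ and a finite set of scales $\mathcal R_0=\mathcal R\cap[2^{-h},2^h]^n$. No constant below depends on $h$. For $f\in L^2$ and $r\in\mathcal R_0$, define
$$F_r=f*\psi^1_{r_1}*\dots*\psi^n_{r_n},\qquad B_r=\{y_1\cdots y_n:\ y_k\in V_k,\ |y_k|\le r_k\},$$
$$Sf(x)=\Big(\sum_{r\in\mathcal R_0}\frac1{|B_r|}\int_{B_r}|F_r(xy^{-1})|^2\,dy\Big)^{1/2}.$$
By (1), the map $(y_1,\dots,y_n)\mapsto y_1\cdots y_n$ is unitriangular, so it is a measure-preserving bijection. In particular $|B_r|=2^NJ_r$.

### 4.2 The area function

**Lemma 13.** We have $|\{Sf>\lambda\}|\lesssim\int\Phi(|f|/\lambda)$. Also $\|Sf\|_p\lesssim(p-1)^{-n}\|f\|_p$ for $1<p\le2$.

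*Proof.* We write $S$ as the norm of a composition of exactly $n$ one-parameter Calderón–Zygmund operators.

Put $z_0=0$ and $z_k=y_1\cdots y_k$. Let $\mathbf d_z$ be the point mass at $z$. Then
$$F_r(xz_n^{-1})=(f*\mu_1*\dots*\mu_n)(x),\qquad \mu_k=\mathbf d_{z_{k-1}^{-1}}*\psi^k_{r_k}*\mathbf d_{z_k}.$$
The subgroup $G_k$ is normal, it contains $y_k$, and conjugation preserves its Haar measure. So $\mu_k$ is carried by $G_k$, with density $v\mapsto\psi^k_{r_k}(z_{k-1}vz_k^{-1})$.

Since $r$ is increasing, $|z_{k-1}|+|z_k|\lesssim r_k$. Hence $\mu_k=\varphi_{r_k}$, where $\varphi$ has integral zero, bounded $C^1$ norm, and support in a fixed compact set. The measure $\mu_k$ depends only on $(r_1,y_1,\dots,r_k,y_k)$.

Let $\mathcal H_k$ be the $L^2$ space of these tuples, with counting measure in the $r_i$ and normalized Lebesgue measure in the $y_i$. Let $\mathcal H_0=\mathbb C$. For an $\mathcal H_{k-1}$-valued function $g=g(x,\omega)$, define the $\mathcal H_k$-valued function
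$$U_kg(x,\omega,r_k,y_k)=\big(g(\cdot,\omega)*\mu_k\big)(x).$$
Then $Sf=\|U_n\cdots U_1f\|_{\mathcal H_n}$.

On $G_k$, the operator $U_k$ is convolution with an operator-valued kernel $\mathcal K$ that is diagonal in $\omega$. Only the scales $r_k\gtrsim|v|$ contribute to $\mathcal K(v)$. Summing geometric series gives
$$\|\mathcal K(v)\|\lesssim|v|^{-q_k},\qquad \|\mathcal K(uv)-\mathcal K(v)\|+\|\mathcal K(vu)-\mathcal K(v)\|\lesssim|u|\,|v|^{-q_k-1}\quad(|u|\le c|v|).$$

For two functions $\varphi,\varphi'$ of the above kind, $\|\varphi_t*\varphi'_{t'}\|_1\lesssim\min(t/t',t'/t)$. Fix $\omega$ and $\delta_{1/r_k}y_k$. The Cotlar–Stein lemma with random signs gives $\sum_{r_k}\|g*\mu_k\|_2^2\lesssim\|g\|_2^2$ for scalar $g$. Integrating over the fixed parameters shows that $U_k$ is bounded on $L^2$.

By Hilbert-valued Calderón–Zygmund theory [S, Chapter I], $U_k$ is of weak type $(1,1)$ and has $L^p$ norm $O(pp')$. These bounds hold on $G_k$, and hence on $G$. This proves the $L^p$ estimate.

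For the endpoint estimate, split $g$ at height $\lambda$ and use the weak $(1,1)$ and strong $(3,3)$ bounds. This gives
$$|\{\|U_kg\|>\lambda\}|\lesssim\int\min\Big(\frac{\|g\|}\lambda,\frac{\|g\|^3}{\lambda^3}\Big)\lesssim\int_0^\infty\min(1,u^2)\,|\{\|g\|>\lambda u\}|\,du .$$
Let $\Phi_k(t)=t^2$ for $t\le1$, and $\Phi_k(t)=t(1+\log t)^k$ for $t>1$. Splitting the integral at $u=1$ and $u=t$ shows that
$$\int_0^\infty\min(1,u^2)\,\Phi_{k-1}(t/u)\,du\lesssim\Phi_k(t).$$
By induction, $|\{\|U_k\cdots U_1f\|>\lambda\}|\lesssim\int\Phi_{k-1}(|f|/\lambda)$. Finally, $\Phi_{n-1}\lesssim\Phi$. ∎

### 4.3 Synthesis

For any increasing $r\in(0,\infty)^n$, let $Q_r=D_r[-1,1]^N$. Then $Q_r^{-1}=Q_r$. By (N), $Q_rQ_r\subset Q_{Cr}$ and $B_r\subset Q_{Cr}$. The following lemma is in [NRSW] for standard flags.

**Lemma 14.** The operator $\mathcal Mf(x)=\sup_r|Q_r|^{-1}\int_{Q_r}|f(xy)|\,dy$ is bounded on $L^2$.

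*Proof.* Let $\mathcal M^k$ be the analogous operator for the boxes $Q_r^k=Q_r\cap G_k$. Thus $\mathcal M^1=\mathcal M$ and $\mathcal M^{n+1}f=|f|$. Put $\beta=\{y\in G_k:|y|\le r_k\}$.

For $v\in Q_r^k$, the set $\{z\in G_{k+1}:vz^{-1}\in\beta\}$ is contained in $Q^{k+1}_{Cr}$. Its measure is comparable to $r_k^{q_{k+1}}$, because $z\mapsto vz^{-1}$ maps $G_{k+1}$ onto $v+\mathfrak g_{k+1}$ and preserves measure. Therefore
$$r_k^{q_{k+1}}\int_{Q_r^k}|f(xv)|\,dv\lesssim\int_\beta\int_{Q^{k+1}_{Cr}}|f(xyz)|\,dz\,dy .$$
Also $|\beta|\,|Q^{k+1}_{Cr}|\approx r_k^{q_{k+1}}|Q_r^k|$. So $\mathcal M^kf$ is dominated by the Hardy–Littlewood maximal operator of $G_k$ applied to $\mathcal M^{k+1}f$. Downward induction on $k$ finishes the proof. ∎

**Lemma 15.** If $(b_r)$ is a bounded family of atoms, then
$$\Big|\Big\{\Big|\sum_{r\in\mathcal R_0}F_r*b_r\Big|>\lambda\Big\}\Big|\lesssim\int\min\big((Sf/\lambda)^2,(Sf/\lambda)^{1/2}\big).$$
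The constant depends on a single seminorm of the family.

*Proof.* We may assume $\lambda=1$.

*An $L^2$ bound.* Let $(u_r)$ be any family of molecules. By Lemma 6 and Corollary 7, the operators $\sum_r\pm\operatorname{Op}(u_r)$ and their adjoints are uniformly bounded on $L^2$. Averaging over signs and using duality gives
$$\Big\|\sum_rg_r*u_r\Big\|_2^2\lesssim\sum_r\|g_r\|_2^2.\tag{12}$$

*Splitting into compactly supported pieces.* Apply Lemma 4 with $Z=\partial$ once for each $k$. This writes $b_r$ as a finite sum of terms
$$\prod_{k=1}^n\big(r_k^{d_{l_k}}\partial_{l_k}\big)\,b',\qquad \kappa(l_k)\ge k,$$
with $b'$ controlled by $b_r$. Take a smooth partition of unity $\sum_{i\ge0}\theta_i=1$ with derivatives bounded uniformly in $i$. Choose it so that $\theta_i$ is supported in $\{|x|\le2^{i+1}\}$, and also in $\{|x|\ge2^{i-1}\}$ when $i\ge1$.

Replacing each $b'$ by $(\theta_i\circ D_r^{-1})b'$ gives $b_r=\sum_ib_r^i$, with $b_r^i$ supported in $Q_{2^{i+1}r}$. Euclidean derivatives commute and $b'$ decays rapidly. Hence $(2^{(4q+1)i}b_r^i)_r$ is a family of molecules, uniformly in $i$.

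*The exceptional set.* Put
$$O_i=\{Sf>2^{4qi}\},\qquad E_{r,i}=\{z:|zB_r\cap O_i|>|B_r|/2\}.$$
Suppose $x=zv$ with $z\in E_{r,i}$ and $v\in Q_{2^{i+1}r}$. Then $zB_r\subset xQ_{C2^ir}$, so $\mathcal M1_{O_i}(x)\gtrsim2^{-qi}$. By Lemma 14, all the functions $(F_r1_{E_{r,i}})*b_r^i$ vanish outside one set of measure
$$\lesssim\sum_i2^{2qi}|O_i|\lesssim\int_{\{Sf>1\}}(Sf)^{1/2}.$$

*The remaining part.* Outside that set, our sum equals $g=\sum_i\sum_r(F_r1_{E_{r,i}^c})*b_r^i$. By Fubini's theorem,
$$\int_{O_i^c}(Sf)^2=\sum_r\int|F_r(z)|^2\,\frac{|zB_r\setminus O_i|}{|B_r|}\,dz\ \ge\ \frac12\sum_r\int_{E_{r,i}^c}|F_r|^2 .$$
On $O_i^c$ we have $Sf\le2^{4qi}\min(Sf,1)$. So (12) gives
$$\|g\|_2\lesssim\sum_i2^{-(4q+1)i}\,2^{4qi}\,\|\min(Sf,1)\|_2\lesssim\|\min(Sf,1)\|_2 .$$
Chebyshev's inequality completes the proof. ∎

### 4.4 Proof of Theorem 3(a)

Let $T=\operatorname{Op}(K)$ with $[T]_\nu\le1$, where $\nu$ is large and fixed. By Lemma 12, $\sum_{r\in\mathcal R_0}f*K_r$ is a sum of a fixed number of expressions $g=\sum_{r\in\mathcal R_0}F_r*b_r$. For each of them, Lemma 15 gives
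$$|\{|g|>\lambda\}|\lesssim\int_0^\infty\min(u,u^{-1/2})\,|\{Sf>\lambda u\}|\,du.\tag{13}$$
We have $\Phi(t/u)\lesssim\Phi(t)\,u^{-1}\log^{n-1}(e+1/u)$. So Lemma 13 bounds (13) by $C\int\Phi(|f|/\lambda)$.

Integrating (13) against $p\lambda^{p-1}d\lambda$ gives, uniformly for $1<p\le3/2$,
$$\|g\|_p\lesssim\|Sf\|_p\lesssim(p-1)^{-n}\|f\|_p .$$

Now let $\mathcal R_0$ increase to $\mathcal R$. The partial sums converge to $Tf$ in $L^2$, so both bounds pass to $Tf$ by Fatou's lemma along a subsequence. Duality gives the range $p\ge3$, and interpolation gives $3/2<p<3$. ∎

### 4.5 Proof of Theorem 3(b)

Choose real odd functions $\varphi^k\in C_c^\infty(V_k)$, supported in $\{1<|x|<2\}$ and equal to $1$ on a nonempty open set. Put
$$\varphi=\varphi^1\otimes\dots\otimes\varphi^n,\qquad K=\sum_{r\in\mathcal R,\ r_1\ge1}J_r^{-1}\varphi\circ D_r^{-1},\qquad T=\operatorname{Op}(K).$$
Each $\varphi^k$ has integral zero, so it is the divergence of a test vector field on $V_k$. The summands are therefore molecules, and $T\in\mathcal F$ by Lemma 6. Their supports are disjoint, and $T^*=(-1)^nT$.

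Choose a nonempty open set $U$ and $\eta>0$ such that $\varphi=1$ on the Euclidean $\eta$-neighbourhood of $U$. By (1) and (N), there is a neighbourhood $U_0$ of $0$ with the following property: if $y\in U_0$, $r_1\ge1$ and $x\in D_rU$, then $D_r^{-1}(y^{-1}x)$ lies within $\eta$ of $D_r^{-1}x$.

Take $f\in C_c^\infty(U_0)$ with $\int f=1$. Then
$$Tf(x)=\int f(y)K(y^{-1}x)\,dy=J_r^{-1}\qquad(x\in D_rU,\ r_1\ge1).$$
The sets $D_rU$ are disjoint and have measure $J_r|U|$. Write $r_k=2^{i_1+\dots+i_k}$ with integers $i_j\ge0$, so that $J_r=2^{q_1i_1+\dots+q_ni_n}$. For $1<p\le2$,
$$\|Tf\|_p^p\ge|U|\prod_{k=1}^n\big(1-2^{-(p-1)q_k}\big)^{-1}\gtrsim(p-1)^{-n}.$$
In this range $(p-1)^{-n/p}\gtrsim(p-1)^{-n}$. This proves the lower bound for $p\le2$. The case $p\ge2$ follows from $T^*=\pm T$.

Finally, let $\lambda$ be small. There are $\gtrsim\log^{n-1}(1/\lambda)$ tuples $(i_1,\dots,i_{n-1})$ with $\sum_{k<n}q_ki_k<\log_2(1/\lambda)$. For each of them, take the largest $i_n$ with $J_r<1/\lambda$. Then $|Tf|>\lambda$ on $D_rU$, and $|D_rU|\gtrsim1/\lambda$. Summing gives the level-set bound. Since $f$ is bounded and compactly supported, the optimality of $\Phi$ follows. ∎

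## 5. Proof of Theorem 2

By Corollary 7, convergence in $\mathcal F$ implies convergence in operator norm. By Theorem 1 with $m=2$ and homogeneity, multiplication is jointly continuous in $\mathcal F$.

**(a)** Suppose first that $T$ is invertible on $L^2$. Put
$$T_0=\frac T{\|T\|},\qquad c=\|T\|\,\|T^{-1}\|,\qquad \eta=1-\frac1{2c^2},\qquad B=\eta^{-1}(I-T_0^*T_0).$$
Then $\frac12\le\eta<1$ and $\|B\|\le1$. In operator norm,
$$T^{-1}=\|T\|^{-1}\sum_{m\ge0}\eta^mB^mT_0^* .$$
Apply Theorem 1 first to $T_0^*T_0$ and then to $B^mT_0^*$. It gives
$$[B^mT_0^*]_\nu\le C(m+1)^C(1+[T_0]_{\nu'})^C .$$
Hence the series converges in $\mathcal F$. The stated bound follows from
$$\sum_m\eta^m(m+1)^C\lesssim c^{2C+2},\qquad \|T\|^{-1}\le\|T^{-1}\|,\qquad \|T\|\lesssim[T]_{\nu_0}.$$

Now suppose $T$ is invertible on $L^p$. Its inverse commutes with left translations. Herz's theorem [H] states that, on an amenable group, a bounded operator on $L^p$ ($1<p<\infty$) commuting with left translations extends from $L^p\cap L^2$ to a bounded operator on $L^2$. Nilpotent groups are amenable. The extension inverts $T$ on the dense subspace $L^p\cap L^2$, and hence on $L^2$. The previous case therefore applies.

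By Theorem 3, $T^{-1}$ is bounded on every $L^p$, $1<p<\infty$. Applying all this to $T-zI$ shows that the spectrum does not depend on $p$.

**(b)** By (a), the resolvent of $T$ is locally bounded with values in $\mathcal F$. By the resolvent identity it is continuous. Hence the Cauchy integral for $F(T)$ converges in $\mathcal F$.

Now let $T=S_1+iS_2$ be normal, where $S_1,S_2\in\mathcal F$ are self-adjoint and commute. For $\tau\in\mathbb R^2$ put $E(\tau)=\exp i(\tau_1S_1+\tau_2S_2)$. By Theorem 1, the exponential series converges in $\mathcal F$, locally uniformly in $\tau$. So $E$ is continuous with values in $\mathcal F$.

Each $E(\tau)$ is unitary, and $E(\tau)=E(\tau/m)^m$. Take $m$ to be an integer comparable to $1+|\tau|$. Theorem 1 gives
$$[E(\tau)]_\nu\lesssim_{T,\nu}(1+|\tau|)^{C_\nu}.$$
We may assume that $F$ has compact support. Then
$$F(T)=(2\pi)^{-2}\int\widehat F(\tau)E(\tau)\,d\tau,$$
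and the integral converges in $\mathcal F$.

**(c)** If $T$ has closed range, the spectrum of $T^*T$ lies in $\{0\}\cup[\varepsilon,\infty)$ for some $\varepsilon>0$. Choose a smooth $F$ with $F(0)=0$ and $F(t)=1/t$ for $t\ge\varepsilon$. By (b), the Moore–Penrose inverse $T^\dagger=F(T^*T)T^*$ belongs to $\mathcal F$. So do the projections $I-T^\dagger T$ and $TT^\dagger$. ∎
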